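# The optimal form of typical uniqueness in ergodic optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenkinson, Li, Liao and Zhang proved that, in a separable Banach space of potentials, the potentials with more than one maximizing measure lie in countably many delta-convex hypersurfaces. We extend this to every vector space of potentials that separates invariant measures, and to every codimension. We then prove that the result is optimal. For every system with uncountably many ergodic measures, every countable cover of the exceptional set in $C(X)$ by Lipschitz surfaces contains a surface that has all delta-convex maps as slices. For systems with a horseshoe, neither smooth nor convex hypersurfaces suffice, even for Lipschitz or $C^\infty$ potentials. In contrast, we construct a minimal subshift with uncountably many ergodic measures on which every non-trivial Hölder potential has a unique maximizing measure.

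## 1. Introduction

### 1.1 Setting

Let $X$ be a compact metrizable space and $\mathcal T$ a family of continuous self-maps of $X$. This includes single maps, flows, and group or semigroup actions. Let $\mathcal M$ be the set of Borel probability measures invariant under every $T\in\mathcal T$, with the weak\* topology. We assume $\mathcal M\neq\emptyset$. Its extreme points are the ergodic measures, and they form a set $\mathcal E$.

For $f\in C(X)$ write
$$\hat f(\mu)=\mu(f)=\int f\,d\mu,\qquad \beta(f)=\max_{\mathcal M}\hat f,\qquad \mathcal M(f)=\{\mu\in\mathcal M:\mu(f)=\beta(f)\}.$$
For $k\ge1$ put
$$N_k=\{f:\dim\mathcal M(f)\ge k\},\qquad N_*=\{f:\mathcal M(f)\cap\mathcal E\text{ is uncountable}\}.$$
Since $\mathcal M$ is a simplex, $N_k$ consists of the potentials with at least $k+1$ ergodic maximizing measures. Thus $N_1$ is the non-uniqueness set, and $N_1\supset N_2\supset\dots\supset N_*$.

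A *graph of codimension $k$* in a vector space $V$ is a set $S=\Phi^{-1}(0)$, where $\Phi:V\to\mathbb R^k$ and $e=(e_1,\dots,e_k)\in V^k$ satisfy
$$\Phi(f+t\cdot e)=\Phi(f)+t\qquad(f\in V,\ t\in\mathbb R^k).\tag{1}$$
Here $t\cdot e=\sum t_ie_i$. The $e_i$ are then linearly independent, and $S=\{w-\Phi(w)\cdot e:w\in W\}$ for any linear complement $W$ of their span. Conversely, every graph over $W$ has this form.

If $V$ is normed, we call $S$ a *Lipschitz surface* when $\Phi$ is Lipschitz. We call it a *DC (delta-convex) surface* when each component of $\Phi$ is a difference of Lipschitz convex functions. For $k=1$ these are the two kinds of hypersurface used in [JLLZ].

### 1.2 Previous results

Let $V$ be densely and continuously included in $C(X)$. Uniqueness of the maximizing measure is residual in $V$ [J1], and it is prevalent when $V$ is a separable Fréchet space [Mo]. Guo and McGoff [GM] extended residual and prevalent uniqueness to optimization under linear constraints. The strongest results we know of in ergodic optimization are the following, from Jenkinson, Li, Liao and Zhang [JLLZ].

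* If $V$ is a separable Banach space, countably many DC hypersurfaces cover $N_1\cap V$ (their Theorem 2).
* If $V=\mathrm{Lip}(X)$, countably many Lipschitz hypersurfaces cover it (their Theorem 5).
* If $\mathcal E$ is countable, countably many closed hyperplanes cover it (their Proposition 3).

The first result rests on a theorem of Zajíček [Z]. For a continuous convex function on a separable Banach space, the points where the subdifferential has dimension at least $k$ lie in countably many DC surfaces of codimension $k$. Bernard [Be] proved Lipschitz rectifiability results in codimension $k$ for Mather measures. He also showed that Lipschitz graphs pull back under linear maps with dense range.

Zajíček's theorem is sharp in the class of all convex functions [Z, P]. This does not say whether it is sharp for the function $\beta$ of a given dynamical system.

### 1.3 New results

**Theorem 1 (covering).** *Let $V\subset C(X)$ be any linear subspace that separates the points of $\mathcal M$, and let $k\ge1$. Then $N_k\cap V$ is covered by countably many graphs of codimension $k$ in $V$. The components of their defining maps $\Phi$ are differences of sublinear functions that are Lipschitz for the supremum norm.*

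*In particular, if $V$ is a normed space densely and continuously included in $C(X)$, then countably many DC surfaces of codimension $k$ cover $N_k\cap V$.*

For $k=1$ this removes separability and completeness from the main theorem of [JLLZ]. It also upgrades their Lipschitz hypersurfaces in $\mathrm{Lip}(X)$ to DC hypersurfaces. The proof is a short adaptation of Zajíček's method. The DC covering in separable Banach spaces can be deduced from [Z], and a Lipschitz covering in general Banach spaces from [Z] and [Be]. The main contribution of this paper is the converse theory that follows.

Call a graph $S\subset C(X)$ of codimension $k$ *universal* if it has the following property. For every $d\ge1$ and every $u:\mathbb R^d\to\mathbb R^k$ whose components are differences of convex functions, there is an injective affine map $J:\mathbb R^d\times\mathbb R^k\to C(X)$ such that
$$J(x,t)\in S\iff t=u(x)\qquad(|x|\le1,\ t\in\mathbb R^k).$$

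**Theorem 2 (DC regularity is optimal).** *Suppose $\mathcal E$ is uncountable. Then every countable family of Lipschitz surfaces in $C(X)$ that covers $N_*$ has a universal member. In particular this holds for every such family covering some $N_k$.*

In the proof, the $t$-directions of $J$ can be taken arbitrarily close to the transversal $e$ of $S$. So one cannot impose on the transverse slices of the covering surfaces any regularity that fails for even one DC map.

Individual finite-dimensional families of continuous potentials are known to be very flexible on shifts [KW]. That does not obstruct a covering, because any such family lies in a single hyperplane. Theorem 2 constructs the slices after the cover has been chosen, and it applies to every system with $\mathcal E$ uncountable.

Next we consider more regular potentials. A *cutoff algebra* is a Banach or Fréchet space $V$, continuously included in $C(X)$, with two properties:

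* $V$ contains the constants and is closed under multiplication.
* For disjoint compact sets $K_1,K_2\subset X$ there is $\chi\in V$ with $0\le\chi\le1$, $\chi|_{K_1}=0$ and $\chi|_{K_2}=1$.

Examples are the Lipschitz and Hölder spaces, and $C^r(X)$ for a compact manifold $X$ and $1\le r\le\infty$.

Call $f\in S\subset V$ a *saddle point* of $S$ if every $h\in V$ can be written as $h=g_1+g_2$, with $f+sg_1\in S$ and $f+sg_2\in S$ for all small $s\ge0$.

**Theorem 3 (smooth and convex hypersurfaces do not suffice).** *Assume one of the following.*

*(i) $V=C(X)$ and $\mathcal E$ is uncountable.*

*(ii) $V$ is a cutoff algebra, and uncountably many minimal sets carry an invariant measure.*

*If countably many closed subsets of $V$ cover $N_*\cap V$, then one of them has a saddle point.*

*Consequently $N_*\cap V$, and hence $N_1\cap V$, cannot be covered by countably many hypersurfaces each of which is the graph, over a closed hyperplane, of a continuous function that is Gateaux differentiable, convex, or concave.*

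The condition on minimal sets holds for any map with a horseshoe, because the full shift has uncountably many minimal subsets. It therefore holds for subshifts of finite type of positive entropy, expanding circle maps and Anosov diffeomorphisms. For these systems, $N_*\cap V$ lies in countably many DC surfaces of any prescribed codimension, but not in countably many smooth hypersurfaces.

**Corollary 4 (dichotomy).** *The following are equivalent.*

*(a) $\mathcal E$ is countable.*

*(b) Countably many closed hyperplanes of $C(X)$ cover $N_1$.*

*(c) Countably many closed subsets of $C(X)$ without saddle points cover $N_1$.*

*(d) Countably many non-universal Lipschitz hypersurfaces of $C(X)$ cover $N_1$.*

Indeed, (a) implies (b) by using the kernels of $\mu-\nu$ for distinct $\mu,\nu\in\mathcal E$, as in [JLLZ]. A hyperplane has no saddle point and is not universal, so (b) implies (c) and (d). Theorems 3 and 2 show that (c) and (d) each imply (a).

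**Theorem 5 (the codimension is optimal).** *In each of the following cases, $N_k\cap V$ cannot be covered by countably many closed graphs of codimension $k+1$.*

*(i) $V=C(X)$ and there are at least $k+1$ ergodic measures.*

*(ii) $V$ is the space of $\alpha$-Hölder functions, $0<\alpha\le1$, and the system is a single continuous map with at least $k+1$ periodic orbits.*

Finally, for Hölder potentials, the hypotheses in Theorems 3(ii) and 5(ii) cannot be replaced by a count of ergodic measures.

**Theorem 6 (a system with only trivial non-uniqueness).** *There is a minimal subshift $X\subset\{1,2,3\}^{\mathbb N}$ with uncountably many ergodic measures that has the following property. For every Hölder function $f$ on $X$, either $\hat f$ is constant on $\mathcal M$, or $f$ has exactly one maximizing measure.*

For this subshift, $N_1\cap\mathrm{Lip}(X)$ is a single closed linear subspace of infinite codimension, while covering $N_1$ in $C(X)$ requires universal surfaces.

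Below, $\|\cdot\|$ is the supremum norm and $|\cdot|$ the Euclidean norm.

## 2. Proof of Theorem 1

Since $C(X)$ is separable, $V$ has a countable subset $G$ that is dense in $V$ for the supremum norm. Then $G$ separates the points of $\mathcal M$.

For $g\in G^k$ let $R(g)=\{\mu(g):\mu\in\mathcal M\}\subset\mathbb R^k$. For $a\in R(g)$ define
$$\beta_{g,a}(f)=\sup\{\mu(f):\mu\in\mathcal M,\ \mu(g)=a\}.$$
This function is sublinear and $1$-Lipschitz for $\|\cdot\|$, and
$$\beta_{g,a}(f+t\cdot g)=\beta_{g,a}(f)+t\cdot a.$$

Let $\mathbf u_1,\dots,\mathbf u_k$ be the standard basis of $\mathbb R^k$. Consider the countably many triples $(g,a,r)\in G^k\times\mathbb Q^k\times\mathbb Q_{>0}$ for which $a$ and all $a+r\mathbf u_i$ belong to $R(g)$. For each triple set
$$\Phi_i=\frac{\beta_{g,a+r\mathbf u_i}-\beta_{g,a}}{r}\qquad(1\le i\le k).$$
Then $\Phi$ satisfies (1) with $e=g$, and it has the required form.

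Let $f\in N_k\cap V$, and choose affinely independent $\mu_0,\dots,\mu_k\in\mathcal M(f)$. A non-trivial linear combination of the $\mu_j-\mu_0$ is a positive multiple of a difference of two distinct elements of $\mathcal M$. It therefore does not vanish on $G$. Hence the vectors $(\mu_j(h)-\mu_0(h))_{j=1}^k$, $h\in G$, span $\mathbb R^k$. So there is $g\in G^k$ for which $\mu_0(g),\dots,\mu_k(g)$ are affinely independent.

The convex set $\{\mu(g):\mu\in\mathcal M(f)\}$ then has non-empty interior. It contains $a$ and all $a+r\mathbf u_i$ for some rational $a$ and some rational $r>0$. The $k+1$ corresponding constrained maxima all equal $\beta(f)$. Thus $\Phi(f)=0$ for this triple. ∎

**Remark.** The proof used only that $\mathcal M$ is a convex set of probability measures. Theorem 1 therefore also holds for the set-valued systems of [JLLZ] and the constrained problems of [GM]. Replacing the objective $\mu(f)$ by $h_\mu(T)+\mu(f)$ gives the same theorem for equilibrium states of any map of finite topological entropy, with "convex" in place of "sublinear". Our converse results use the simplex structure of $\mathcal M$, and we do not claim them in these wider settings.

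## 3. Interpolation on ergodic measures

Let $A(\mathcal M)$ be the space of continuous affine functions on $\mathcal M$. We use three standard facts; see [A].

* The extreme points of a metrizable compact convex set form a $G_\delta$ set. So if $\mathcal E$ is uncountable, it contains a Cantor set.
* On a compact convex subset of a locally convex space, sums of a constant and a continuous linear functional are uniformly dense among the continuous affine functions.
* **Edwards' theorem** [E]. Let $p\le q$ be bounded functions on a Choquet simplex, with $p$ convex and upper semicontinuous and $q$ concave and lower semicontinuous. Then there is a continuous affine function $a$ with $p\le a\le q$.

The use of such tools to construct potentials goes back to Israel and Phelps [IP] and Jenkinson [J2]. The next lemma is standard (compare [J2, Proposition 1]). We include the proof because we need the norm bound.

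**Lemma 7.** *$\mathcal M$ is a Choquet simplex. Every $a\in A(\mathcal M)$ equals $\hat f$ for some $f\in C(X)$ with $\|f\|\le2\|a\|$.*

*Proof.* If $\lambda$ is an invariant signed measure and $T\in\mathcal T$, then $|\lambda|\le T_*|\lambda|$. The two sides have the same mass, so they are equal. Thus the invariant signed measures form a vector lattice, and $\mathcal M$ is a simplex.

Let $W=\{f:\hat f=0\}$. It contains every function $\varphi\circ T-\varphi$, so any signed measure $\lambda$ annihilating $W$ is invariant. Its positive and negative parts are then invariant, which gives $|\lambda(f)|\le|\lambda|(X)\,\|\hat f\|$. By Hahn–Banach, $\operatorname{dist}(f,W)=\|\hat f\|$.

So $f\mapsto\hat f$ induces an isometry of $C(X)/W$ into $A(\mathcal M)$. Its range is closed and dense, hence is all of $A(\mathcal M)$. The norm bound follows. ∎

**Lemma 8.** *Let $Y\subset\mathcal E$ be compact and $\varphi\in C(Y)$. Let $p\le q$ be continuous functions on $\mathcal M$, with $p$ convex, $q$ concave, and $p\le\varphi\le q$ on $Y$. Then there is $f\in C(X)$ with*
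$$\hat f|_Y=\varphi,\qquad p\le\hat f\le q,\qquad\|f\|\le2\|\hat f\|.$$

*Proof.* Define $p'$ and $q'$ by replacing the values of $p$ and $q$ on $Y$ with $\varphi$. Since $Y$ is closed and $p\le\varphi\le q$ on $Y$, the function $p'$ is upper semicontinuous and $q'$ is lower semicontinuous.

Raising a convex function at extreme points preserves convexity, so $p'$ is convex. Likewise $q'$ is concave. Since $p'\le q'$, Edwards' theorem and Lemma 7 give $f$. ∎

## 4. Proof of Theorem 2

Let $\Gamma$ be the Cantor set, and identify a compact subset of $\mathcal E$ with $\Gamma\times\Gamma$. Call the sets $\{\gamma\}\times\Gamma$ *fibres*, and put
$$Z=\{f\in C(X):\mathcal M(f)\text{ meets every fibre}\}=\bigcap_{\gamma\in\Gamma}\Big\{f:\max_{y\in\Gamma}\hat f(\gamma,y)=\beta(f)\Big\}.$$
This set is closed, contains $0$, and lies in $N_*$. Lipschitz surfaces are closed. By Baire's theorem, there are a member $S$ of the cover and an open set $O\subset C(X)$ with
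$$\emptyset\ne Z\cap O\subset S.\tag{2}$$
We show that $S$ is universal. Let $k,\Phi,e$ be as in (1), and let $L$ be a Lipschitz constant of $\Phi$.

**Step 1: flattening a potential and the transversal.** Fix $f_0\in Z\cap O$. Choose $\delta>0$ such that the closed ball of radius $2\delta$ about $f_0$ lies in $O$, and $2\delta L\sqrt k<1$.

Each fibre contains a point of $\mathcal M(f_0)$. Around such a point choose a clopen rectangle in $\Gamma\times\Gamma$ on which $\hat f_0,\hat e_1,\dots,\hat e_k$ all oscillate by less than $\delta$. The first factors of finitely many of these rectangles cover $\Gamma$. Shrinking those factors to make them disjoint, we obtain
$$Y=\bigsqcup_{j=1}^m\Gamma_j\times U_j.$$
Here the non-empty clopen sets $\Gamma_j$ partition $\Gamma$, and the $U_j$ are non-empty and clopen. We have $0\le\beta(f_0)-\hat f_0<\delta$ on $Y$. Also, there are $v_j\in\mathbb R^k$ with $|\hat e_i-v_{j,i}|<\delta$ on $\Gamma_j\times U_j$.

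Apply Lemma 8 with
$$p=0,\qquad q=\min\{\delta,\ \beta(f_0)-\hat f_0\},\qquad\varphi=\beta(f_0)-\hat f_0.$$
Adding the resulting function to $f_0$ gives $f\in O$ with $\hat f\le\beta(f_0)$ and with equality on $Y$. Thus
$$Y\subset\mathcal M(f).\tag{3}$$

Next apply Lemma 8 with $p=-\delta$, $q=\delta$, and $\varphi=v_{j,i}-\hat e_i$ on $\Gamma_j\times U_j$. Adding the result to $e_i$ gives $e'=(e'_1,\dots,e'_k)$ with
$$\|e_i'-e_i\|\le2\delta,\qquad \mu(e')=v_j\quad\text{for }\mu\in\Gamma_j\times U_j.$$
The new directions are still transverse to $S$. If $g$ and $g+t\cdot e'$ both lie in $S$, then
$$|t|=|\Phi(g+t\cdot e)-\Phi(g+t\cdot e')|\le2\delta L\sqrt k\,|t|.$$
Hence
$$g\in S\ \text{ and }\ g+t\cdot e'\in S\quad\Longrightarrow\quad t=0.\tag{4}$$
In particular the $e'_i$ are linearly independent.

**Step 2: encoding a DC map.** Let $u:\mathbb R^d\to\mathbb R^k$ have components $u_i=u_i'-u_i''$, with $u_i'$ and $u_i''$ convex. Let $B$ be the closed unit ball of $\mathbb R^d$. Put
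$$w=\Big(\max_{i,j}|v_{j,i}|\Big)\sum_{i=1}^k(u_i'+u_i''),\qquad\phi_j=w-v_j\cdot u.$$
Each $\phi_j$ is a non-negative combination of convex functions on $\mathbb R^d$. So it is convex, and its subgradients are bounded on $B$. For large $\rho$, the compact set
$$Q_j=\{(\xi,c)\in\mathbb R^d\times\mathbb R:\ |\xi|\le\rho,\ |c|\le\rho,\ \ \xi\cdot x+c\le\phi_j(x)\text{ for all }x\in B\}$$
therefore has non-empty interior, and
$$\phi_j(x)=\max_{(\xi,c)\in Q_j}(\xi\cdot x+c)\qquad(x\in B).$$

Since $U_j$ is a Cantor set, there is a continuous surjection $\theta_j:U_j\to Q_j$. Lemma 8, with constant bounds $p$ and $q$, gives $a=(a_1,\dots,a_d)\in C(X)^d$ and $b\in C(X)$ such that
$$(\hat a,\hat b)(\gamma,y)=\theta_j(y)\qquad\text{on }\Gamma_j\times U_j.$$
Define
$$H(x,t)=b+x\cdot a+t\cdot e',\qquad h_x=H(x,u(x)).$$
For every $x\in B$, every $j$ and every $\gamma\in\Gamma_j$,
$$\max_{y\in U_j}\hat h_x(\gamma,y)=\phi_j(x)+v_j\cdot u(x)=w(x).\tag{5}$$

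**Step 3: suppressing all competing measures.** The function
$$p(\mu)=\max\Big\{0,\ \max_{x\in B}\big(\mu(h_x)-w(x)\big)\Big\}$$
is continuous and convex on $\mathcal M$. By (5) it vanishes on $Y$. Lemma 8, with $q=\max p$ and $\varphi=0$, gives $z\in C(X)$ with $\hat z\ge p$ and $\hat z|_Y=0$.

For $x\in B$ we now have $\mu(h_x-z)\le w(x)$ for all $\mu\in\mathcal M$. By (5), equality holds at some point of $Y$ in each fibre. Together with (3), this shows that $f+\varepsilon(h_x-z)\in Z$ for every $\varepsilon>0$.

The functions $h_x-z$, $x\in B$, are uniformly bounded. So we can fix $\varepsilon>0$ such that all the potentials $f+\varepsilon(h_x-z)$ lie in $O$. Set
$$J(x,t)=f+\varepsilon\big(H(x,t)-z\big).$$
By (2), $J(x,u(x))\in S$ for $x\in B$. By (4), $J(x,t)\notin S$ when $x\in B$ and $t\ne u(x)$.

It remains to check that $J$ is injective. Suppose $x\cdot a+t\cdot e'=0$. Integrating against the measures in $\Gamma_1\times U_1$ gives $x\cdot\xi+t\cdot v_1=0$ for all $(\xi,c)\in Q_1$. Since $Q_1$ has interior, $x=0$. Then $t=0$ by the linear independence of the $e_i'$. ∎

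## 5. Proofs of Theorems 3 and 5

### Proof of Theorem 3

**A Cantor family.** In case (i), identify a compact subset of $\mathcal E$ with $\Gamma\times\Gamma$ as before. Say that $f$ *peaks over* $U\subset\Gamma$ if $\Gamma\times U\subset\mathcal M(f)$.

In case (ii), let $\mathcal I$ be the space of non-empty compact sets $K\subset X$ with $TK\subset K$ for all $T\in\mathcal T$. It is compact in the Hausdorff metric $d_H$. Its non-minimal members form the union of the closed sets
$$\{K\in\mathcal I:\text{ some }K'\in\mathcal I\text{ has }K'\subset K\text{ and }d_H(K,K')\ge1/n\},\qquad n\ge1.$$
The members that carry a measure of $\mathcal M$ form a closed set. So the minimal sets carrying an invariant measure form an uncountable $G_\delta$ subset of $\mathcal I$. This subset contains a Cantor set, which we parametrize homeomorphically as $(K_{\gamma,y})_{(\gamma,y)\in\Gamma\times\Gamma}$.

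The sets $K_{\gamma,y}$ are pairwise disjoint. Each carries an ergodic measure, since the invariant measures on it form a non-empty closed face of $\mathcal M$. For closed $U\subset\Gamma$, the set
$$K(U)=\bigcup_{\gamma\in\Gamma,\ y\in U}K_{\gamma,y}$$
is compact. In this case, say that $f$ *peaks over* $U$ if $f=\max_Xf$ on $K(U)$.

**Three properties.** In both cases the following hold.

1. The functions that peak over a given set form a convex cone, and they peak over its closed subsets. A function that peaks over a single point belongs to $N_*$.
2. If $f_n$ peaks over $\{y_n\}$, $y_n\to y$, and $f_n\to f$ uniformly, then $f$ peaks over $\{y\}$.
3. If $U_1,U_2$ are disjoint non-empty clopen sets, then every $h\in V$ is a sum $g_1+g_2$, where $g_i\in V$ peaks over $U_i$.

The first two follow from the definitions and continuity.

For the third in case (i), apply Lemma 8 with $p=\hat h-\beta(h)$ and $q=0$, taking $\varphi=0$ on $\Gamma\times U_1$ and $\varphi=p$ on $\Gamma\times U_2$. Call the result $g_1$, and put $g_2=h-g_1$. Then $\hat g_1\le0$, with equality on $\Gamma\times U_1$. Also $\hat g_2\le\beta(h)$, with equality on $\Gamma\times U_2$.

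In case (ii), take a cutoff $\chi$ equal to $0$ on $K(U_1)$ and to $1$ on $K(U_2)$. With $c=\max h$, put
$$g_1=\chi\,(h-c),\qquad g_2=c+(1-\chi)(h-c).$$
Then $g_1\le0$ with equality on $K(U_1)$, and $g_2\le c$ with equality on $K(U_2)$.

**The saddle point.** Let $Z_0$ be the set of $f\in V$ that peak over some non-empty clopen set, and let $Z$ be its closure in $V$. By properties 1 and 2 and the compactness of $\Gamma$, we have $Z\subset N_*$.

By Baire's theorem there are a member $S$ of the cover and an open set $O\subset V$ with $\emptyset\ne Z\cap O\subset S$. Choose $f\in Z_0\cap O$, peaking over a non-empty clopen set $U$. Split $U$ into disjoint non-empty clopen sets $U_1$ and $U_2$.

Given $h\in V$, take $g_1,g_2$ from property 3. For $s\ge0$ the function $f+sg_i$ peaks over $U_i$, so it lies in $Z_0$. For small $s$ it also lies in $O$, and hence in $S$. So $f$ is a saddle point of $S$.

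**The consequence for hypersurfaces.** A hypersurface of one of the listed types is closed. It has the form $\Phi^{-1}(0)$, where $\Phi$ satisfies (1) and is Gateaux differentiable, convex or concave. At each point $f$, the one-sided directional derivative $D(g)=\Phi'(f;g)$ exists and is subadditive or superadditive in $g$. By (1), $D(\pm e)=\pm1$.

At a saddle point, every vector is a sum of two zeros of $D$. Subadditivity then gives $D(e)\le0$, and superadditivity gives $D(-e)\ge0$. Both are impossible. ∎

### Proof of Theorem 5

(i) Fix distinct $\mu_0,\dots,\mu_k\in\mathcal E$. The set $Z=\{f:\mu_0,\dots,\mu_k\in\mathcal M(f)\}$ is a closed convex cone contained in $N_k$. If a cover existed, Baire's theorem would give a graph $S$ of codimension $k+1$, an open set $O$ and a point $f$ with $f\in Z\cap O\subset S$.

Let $e$ be the transversal of $S$. Solving $k$ linear equations in $k+1$ unknowns gives $t\ne0$ such that $v=t\cdot e$ has the same integral $c$ for all the $\mu_j$. Lemma 8, with $p=|\hat v-c|$, $q=\max p$ and $\varphi=0$, gives $z$ with $\hat z\ge|\hat v-c|$ and $\mu_j(z)=0$ for all $j$.

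Both $-z$ and $v-z$ lie in $Z$. So for small $\varepsilon>0$, both $f-\varepsilon z$ and $f-\varepsilon z+\varepsilon\,t\cdot e$ lie in $S$. This contradicts (1).

(ii) We use the locking argument for periodic orbits, due to Yuan and Hunt [YH]; see also [BZ]. Replacing the metric $d$ by $d^\alpha$, we may assume $V=\mathrm{Lip}(X)$.

Let $P$ be the union of $k+1$ periodic orbits, with invariant measures $\mu_0,\dots,\mu_k$. Put $\rho=d(\cdot,P)$, and let $r:X\to P$ be a Borel nearest-point map. By continuity of $T$, there is $\delta>0$ such that $r(Tx)=T(rx)$ whenever $\rho(x)<\delta$. The subspace
$$W=\{h\in V:\mu_0(h)=\dots=\mu_k(h)\}$$
is closed, has codimension $k$, and contains $\rho$.

Let $h\in W$, with common integral $c$. On $P$ we can write $h-c=\psi\circ T-\psi$ with $\|\psi\|\le2(\#P)\|h\|$. For all $x\in X$,
$$h(x)-c-\psi(rTx)+\psi(rx)=\big(h(x)-h(rx)\big)+\big(\psi(Trx)-\psi(rTx)\big)\le C\|h\|_{\rm Lip}\,\rho(x),$$
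where $C=1+4(\#P)/\delta$. Integrating gives $\mu(h)-c\le C\|h\|_{\rm Lip}\,\mu(\rho)$ for all $\mu\in\mathcal M$.

So every $\mu_j$ maximizes $h-\rho$ whenever $\|h\|_{\rm Lip}\le1/C$. Thus $N_k$ contains a ball of $W$. If a cover existed, Baire's theorem would give a graph of codimension $k+1$ containing a ball of $W$. But the span of its transversal has dimension $k+1$, so it meets $W$ non-trivially. This contradicts (1). ∎

## 6. Proof of Theorem 6

We first build an inverse limit of simplices whose coordinate projections are all strictly convex. We then realize it by concatenating words, in the usual manner for minimal subshifts with prescribed invariant measures (compare [D]). The word lengths grow so fast that every Hölder function is controlled by these strictly convex projections. The role of strict convexity is suggested by Bousch's theorem [Bo] that a particular planar projection of $\mathcal M$ for the doubling map has no edges.

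### 6.1 Strictly convex projections

For a finite set $A$, let $\Delta(A)$ be the simplex of probability vectors on $A$, with the $\ell^1$ distance. Interiors and Hessians are taken in its affine hull.

Call a non-empty compact set $K\subset\Delta(A)$ *round* if $K=\{x\in\Omega:\phi(x)\le0\}$, where $\Omega\subset\operatorname{int}\Delta(A)$ is open and convex, and $\phi\in C^\infty(\Omega)$ has positive definite Hessian. A round set is convex, and the midpoint of two distinct points of it is an interior point. So an affine function that is not constant on $K$ has a unique maximizer on $K$.

**Lemma 9.** *Let $K\subset\Delta(A)$ be round and let $\varepsilon>0$. There are a finite set $A'$, an affine map $\pi:\Delta(A')\to\Delta(A)$ and a round set $K'\subset\Delta(A')$ such that:*

* *$\pi$ maps the vertices to rational vectors with positive entries;*
* *the image of $\pi$ lies within distance $\varepsilon$ of $K$;*
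* *$\pi(K')=K$.*

*Proof.* Choose a polytope $P\subset\Omega$ with rational vertices, lying within $\varepsilon$ of $K$, with $K\subset\operatorname{int}P$. Let $A'$ be its vertex set and $\pi:\Delta(A')\to P$ the natural map. It maps $\operatorname{int}\Delta(A')$ onto $\operatorname{int}P$.

The function $\Lambda(y)=-\sum_b\log y_b$ has positive definite Hessian on $\operatorname{int}\Delta(A')$ and tends to infinity at the boundary. So for $x\in\operatorname{int}P$ it has a unique, non-degenerate minimizer $s(x)$ on $\pi^{-1}(x)$. By the implicit function theorem, $s$ and $\lambda=\Lambda\circ s$ are smooth.

Choose an open convex set $\Omega_0\supset K$ whose closure lies in $\operatorname{int}P$. For small $\eta>0$, the function $\phi-\eta\lambda$ has positive definite Hessian on $\Omega_0$. Therefore
$$\phi'=(\phi-\eta\lambda)\circ\pi+\eta\Lambda$$
has positive definite Hessian on $\Omega'=\pi^{-1}(\Omega_0)\cap\operatorname{int}\Delta(A')$.

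We have $\phi'\ge\phi\circ\pi$, with equality on $s(\Omega_0)$. So $K'=\{y\in\Omega':\phi'(y)\le0\}$ satisfies $\pi(K')=K$. Finally, $\Lambda$ is bounded on $K'$, say by $C$. Thus $K'$ is a closed subset of the compact set $\pi^{-1}(K)\cap\{\Lambda\le C\}\subset\Omega'$, and so it is compact. ∎

Start with $A_1=\{1,2,3\}$ and a closed Euclidean disc $K_1$ of positive radius in $\operatorname{int}\Delta(A_1)$. Apply the lemma repeatedly, with $\varepsilon=1/n$ at step $n$. This gives pairwise disjoint index sets $A_n$, simplices $\Delta_n=\Delta(A_n)$, round sets $K_n\subset\Delta_n$, and maps $\pi_n:\Delta_{n+1}\to\Delta_n$. These maps are given by stochastic matrices, so they do not increase $\ell^1$ distances.

Write $\pi_{n,m}=\pi_n\circ\dots\circ\pi_{m-1}$ for $m>n$, and let
$$K=\Big\{(x_n)\in\prod_n\Delta_n:\ \pi_nx_{n+1}=x_n\text{ for all }n\Big\}.$$
This set is compact and convex. For $x\in K$ and all $m>n$,
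$$\operatorname{dist}(x_n,K_n)\le\operatorname{dist}(x_m,K_m)\le1/m,$$
so $x_n\in K_n$. Since $\pi_m(K_{m+1})=K_m$ for all $m$, the $n$-th coordinate projection of $K$ is exactly $K_n$.

For each $n$ there is $\kappa_n>0$ such that, for every affine function $\ell$,
$$\max_{K_n}\ell-\min\{\ell(y),\ell(y')\}\ge\kappa_n\operatorname{osc}_{K_n}\ell\qquad\text{whenever }y,y'\in K_n,\ |y-y'|_1\ge1/n.\tag{6}$$
Here $\operatorname{osc}$ is the maximum minus the minimum. To prove (6), normalize $\ell|_{K_n}$ to have maximum $1$ and minimum $0$. The admissible triples $(\ell|_{K_n},y,y')$ then form a compact set. On this set the left side is continuous, and it is positive by uniqueness of the maximizer.

### 6.2 The subshift and its measures

We define *level-$n$ words* $w_a$, $a\in A_n$, of a common length $L_n$. The level-$1$ words are the three letters.

Given level $n$, choose an integer $q_n\ge2$ such that $q_n\pi_n(\delta_b)$ is an integer vector for every vertex $\delta_b$ of $\Delta_{n+1}$, and such that
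$$L_{n+1}:=q_nL_n\ge\frac{n+1}{\kappa_{n+1}}.\tag{7}$$
For $b\in A_{n+1}$, let $w_b$ be a concatenation of level-$n$ words that uses the index $a$ exactly $q_n\pi_n(\delta_b)_a\ge1$ times.

Let $X\subset\Sigma=\{1,2,3\}^{\mathbb N}$ consist of the sequences all of whose finite subwords occur in some $w_a$. This is a non-empty subshift. A subword of a level-$n$ word occurs in every level-$(n+1)$ word, and hence in every word of $X$ of length $2L_{n+1}$. So $X$ is minimal.

For a Hölder function $f$ on $\Sigma$, put $\operatorname{Var}f=\sum_{j\ge1}\operatorname{var}_jf<\infty$, where $\operatorname{var}_jf$ is the largest oscillation of $f$ on a cylinder of length $j$. Let $\nu_a$ be the invariant measure on the periodic orbit of $w_aw_aw_a\cdots$, and let $\sigma$ be the shift. If $\xi\in\Sigma$ begins with the level-$n$ word $w_a$, then
$$\Big|\sum_{i=0}^{L_n-1}f(\sigma^i\xi)-L_n\nu_a(f)\Big|\le\operatorname{Var}f.\tag{8}$$

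Define $\ell_n^f(y)=\sum_ay_a\nu_a(f)$ for $y\in\Delta_n$. For $m>n$ and $b\in A_m$, the word $w_b$ is a concatenation of level-$n$ words with frequency vector $\pi_{n,m}(\delta_b)$. So (8) gives
$$|\ell_m^f(y)-\ell_n^f(\pi_{n,m}y)|\le\frac{\operatorname{Var}f}{L_n}\qquad(y\in\Delta_m).\tag{9}$$
Hölder functions are dense in $C(\Sigma)$. Hence for $x\in K$ the measures $\sum_a(x_n)_a\nu_a$ converge to an invariant measure $\Theta(x)$, and
$$|\Theta(x)(f)-\ell_n^f(x_n)|\le\frac{\operatorname{Var}f}{L_n}.\tag{10}$$
By (10), $\Theta$ is continuous and affine.

**Claim: $\Theta(K)=\mathcal M$, the set of invariant measures of $X$.**

Suppose a word of length $j$ occurs in no $w_a$. Its cylinder then has $\nu_a$-measure at most $j/L_n$ for all $a\in A_n$, so it is $\Theta(x)$-null. Therefore $\Theta(x)\in\mathcal M$.

Conversely, let $\mu\in\mathcal M$ be ergodic, with generic point $\xi\in X$. Fix $m$. After deleting fewer than $L_m$ letters from each end, every long prefix of $\xi$ is a concatenation of level-$m$ words. Choose such a decomposition for each prefix, and let $y^m\in\Delta_m$ be a limit point of the frequency vectors. By (8),
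$$|\mu(f)-\ell_m^f(y^m)|\le\frac{\operatorname{Var}f}{L_m}\qquad\text{for all Hölder }f.$$
Along a subsequence of $m$, the vectors $\pi_{n,m}y^m$ converge for every $n$. Their limits $x_n$ define a point $x\in K$. By (9), $|\mu(f)-\ell_n^f(x_n)|\le\operatorname{Var}f/L_n$ for all $n$, so $\mu=\Theta(x)$. Thus the compact convex set $\Theta(K)$ contains every ergodic measure, and the claim follows.

The indicator functions of the three cylinders of length one have $\operatorname{Var}=0$. By (10), the vector of letter frequencies of $\Theta(x)$ is $x_1$. So $\mathcal M$ maps continuously and affinely onto the disc $K_1$. Every extreme point of the disc is the image of an extreme point of $\mathcal M$. Hence $X$ has uncountably many ergodic measures.

### 6.3 Uniqueness

Let $f$ be Hölder on $X$, and extend it to a Hölder function on $\Sigma$. Suppose it has two distinct maximizing measures $\Theta(x)$ and $\Theta(x')$. The distance $|x_n-x_n'|_1$ is non-decreasing in $n$ and eventually positive. So it is at least $1/n$ for all large $n$.

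Put $c=\operatorname{osc}_{\mathcal M}\hat f$ and $\varepsilon_n=\operatorname{Var}f/L_n$. Since $K$ projects onto $K_n$, (10) gives
$$\max_{K_n}\ell_n^f\le\beta(f)+\varepsilon_n,\qquad\min\{\ell_n^f(x_n),\ell_n^f(x_n')\}\ge\beta(f)-\varepsilon_n,\qquad\operatorname{osc}_{K_n}\ell_n^f\ge c-2\varepsilon_n.$$
By (6) and (7), for large $n$,
$$c-2\varepsilon_n\le\frac{2\varepsilon_n}{\kappa_n}\le\frac{2\operatorname{Var}f}{n}.$$
Letting $n\to\infty$ gives $c=0$. So $\hat f$ is constant on $\mathcal M$. ∎
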